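\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\bp}{\mathrm{bp}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sizeasm}{\textsc{Size-ASM}}
\newcommand{\edgeasm}{\textsc{Edge-ASM}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
#1\\[0.3em]\textbf{In:} #2\\[0.2em]\textbf{Out:} #3\end{minipage}}\end{center}}

\title{Computing Almost Stable Matchings by Halving Preference Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
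We study how many communication rounds the agents of a two-sided market need to reach a
matching with few blocking pairs, when they have access to shared random bits.
For preference lists of length at most $\Delta$, we find a matching $M$ with at most
$\eps|M|$ blocking pairs in $\tilde O(\Delta/\eps)$ rounds, and we show that
$\Omega(\Delta/\eps)$ rounds are necessary. Up to logarithmic factors, this determines the
complexity of the problem introduced by Flor\'een, Kaski, Polishchuk and Suomela, whose
deterministic algorithm takes $O(\Delta^2/\eps)$ rounds.
When $\eps|E|$ blocking pairs are allowed, the best bounds independent of the size of the
market were $\Omega(1/\eps)$ and $\tilde O(1/\eps^4)$, due to Chang and Chatterjee.
We show that the answer is $\tilde\Theta(1/\eps)$ for almost regular graphs, and we improve
the upper bound to $\tilde O(1/\eps^2)$ for all bipartite graphs.

Our algorithms make no proposals. They compute an approximately stable fractional matching,
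toss a coin to choose a side, let that side cut its lists at the median, and repeat.
\end{abstract}

\section{Introduction}

In a two-sided matching market each agent ranks some agents of the other side. A matching is
stable if no two agents would both rather be together than keep what they have. Gale and
Shapley \cite{GS} proved that such a matching always exists. Their algorithm is naturally
distributed, since agents exchange messages only with acceptable partners. However, exact
stability is a global property. Even on a path, reaching it takes a number of rounds that is
linear in the number of agents \cite{FKPS}.

The situation changes if a few blocking pairs are tolerated. The number of rounds can then be
independent of the size of the market, and the main question becomes how quickly the
instability can be made to fall. The previous algorithms shorten or coarsen the proposal
process of Gale and Shapley, and their running times are polynomially larger than the known
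lower bound. We close this gap, up to logarithmic factors, when the number of blocking pairs
is compared to the size of the matching. When it is compared to the number of edges, we close
the gap for almost regular graphs and reduce it for all graphs.

\subsection{Related Work}

Flor\'een, Kaski, Polishchuk and Suomela \cite{FKPS} showed that if the lists have length at
most $\Delta$, then stopping the Gale--Shapley algorithm after $O(\Delta^2/\eps)$ rounds gives
a matching $M$ with at most $\eps|M|$ blocking pairs. Kipnis and Patt-Shamir \cite{KP} proved
polynomial lower bounds for exact stability, and for a rank-based relaxation of it, when
messages are short.

Ostrovsky and Rosenbaum \cite{OR} allowed $\eps|E|$ blocking pairs, where $E$ is the set of
acceptable pairs. They divided the lists into quantiles and treated the degrees by a sequence
of doubling thresholds. For fixed $\eps$, this gives polylogarithmically many rounds in
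general, and constantly many for almost regular graphs. Recently, Chang and Chatterjee
\cite{CC} obtained $O(\eps^{-4}\log(1/\eps))$ rounds for all bipartite graphs, using
$O(\log(1/\eps))$ shared random bits. They also derived from the path instance of \cite{FKPS}
that $\Omega(1/\eps)$ rounds are needed, even with shared randomness.

Our approach relies on the linear description of stable matchings, found by Vande Vate
\cite{VV} and Rothblum \cite{Rothblum}. Roth, Rothblum and Vande Vate \cite{RRV} discovered its
self-duality, and our Lemma~\ref{lem:identity} is the computation behind that fact. Teo and
Sethuraman \cite{TS} rounded an exactly stable fractional matching by cutting all lists at a
common random quantile. Our algorithm can be viewed as revealing that quantile one bit at a
time, with a new approximate solution computed after each bit. The approximate solutions come
from an implicit multiplicative iteration of the type studied by Eggermont \cite{Eggermont}.
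That averaging proximal steps gives an error of order $1/T$ for monotone problems is well
known, see Nemirovski \cite{Nemirovski}. We give a direct proof of the version that we need.

\subsection{Our Contributions}

Our main result is Theorem~\ref{thm:core}. Let $\nu$ be the maximum size of a matching. In
$O(\eps^{-1}\log^4(\Delta/\eps))$ rounds with short messages, we find a matching whose blocking
pairs can all be covered by a set of agents of expected size at most $\eps\nu$. This leads to
the following bounds on the number of rounds.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline
Blocking pairs & Graphs & Previous bound & New bound & Lower bound\\
\hline
$\eps|M|$ & degrees at most $\Delta$ & $O(\Delta^2/\eps)$ \cite{FKPS}
  & $\tilde O(\Delta/\eps)$ & $\Omega(\Delta/\eps)$ (new)\\
$\eps|E|$ & almost regular & $\tilde O(1/\eps^4)$ \cite{CC}
  & $\tilde O(1/\eps)$ & $\Omega(1/\eps)$ \cite{CC}\\
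$\eps|E|$ & arbitrary & $\tilde O(1/\eps^4)$ \cite{CC}
  & $\tilde O(1/\eps^2)$ & $\Omega(1/\eps)$ \cite{CC}\\
\hline
\end{tabular}
\end{center}

The hidden factors are polylogarithmic in $\Delta/\eps$ in the first row, and in $1/\eps$
alone in the other two. We call a graph almost regular if its positive degrees are within a
constant factor of a known value. This includes balanced markets with complete lists.

The first two rows are tight up to the hidden factors. The third is not, as a factor of
$1/\eps$ remains. Like the algorithm of \cite{CC}, and unlike those of \cite{FKPS,OR}, our
algorithms use shared randomness. They need logarithmically many shared bits in the first two
rows, and $\tilde O(1/\eps)$ in the third.

Two facts drive the algorithm. Suppose that one side cuts its lists at the median of an
approximately stable fractional matching. First, the set of agents who are matched in a stable
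matching changes by an amount that is only \emph{linear} in the error. Second, the edges that
would survive the cut of either side form a matching. Hence, if the side is chosen at random,
logarithmically many cuts leave almost nothing but a matching.

\subsection{Paper Structure}

Section~\ref{sec:prelim} contains the definitions and two basic lemmas.
Section~\ref{sec:meta} describes the meta-algorithm. Its fractional step is implemented in
Section~\ref{sec:solver}, and it is analysed in Section~\ref{sec:bounded}. In
Section~\ref{sec:general} we remove the dependence on the degrees, and in
Section~\ref{sec:lower} we prove the lower bounds. Section~\ref{sec:conc} lists the remaining
questions.

\section{Preliminaries}\label{sec:prelim}

An instance is a simple bipartite graph $G=(V,E)$ on $n$ vertices, whose two classes are called
men and women. Each vertex $v$ has a strict order $\succ_v$ on the set $E(v)$ of its edges, and
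prefers each of them to being unmatched. Subgraphs inherit these orders. We write $d(v)$ for
the degree of $v$, and $V(M)$ for the set of vertices covered by a matching $M$. The maximum
size of a matching is $\nu=\nu(G)$. By K\H{o}nig's theorem, $G$ has a vertex cover of size
$\nu$.

\subsection{Almost Stable Matchings}

An edge \emph{blocks} $M$ if both of its endpoints strictly prefer it to their situation in
$M$. Let $\bp(M)$ be the number of blocking edges. The matching is \emph{stable} if
$\bp(M)=0$, and every instance has a stable matching \cite{GS}. A set $Y\subseteq V$ is an
\emph{exceptional set} for $M$ if it contains an endpoint of every blocking edge.

We work in the CONGEST model. The vertices are processors with unique identifiers, and each
knows its side, its preferences and the parameters of the problem. In each synchronous round it
may send $O(\log n)$ bits to each neighbour. At the end it outputs its partner, if it has one.
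Local computation is free. The vertices have private random bits, and they all see a common
string of shared random bits. The LOCAL model is the same, except that messages may be
arbitrarily long. Throughout, $0<\eps\le 1/2$. We also assume $\eps\ge n^{-O(1)}$, which is
used only to bound the length of the messages.

\problem{\sizeasm}{An instance with maximum degree at most $\Delta$, where $\Delta\ge2$, and a
number $\eps$.}{A random matching $M$ such that $\bp(M)\le\eps|M|$ with probability at least
$9/10$.}

\problem{\edgeasm}{An instance and a number $\eps$.}{A random matching $M$ such that
$\Ex[\bp(M)]\le\eps|E|$.}

All stable matchings cover the same vertices \cite{GSot}. The usual proof of this fact gives
the following robust form.

\begin{lemma}\label{lem:rural}
If $Y$ and $Y'$ are exceptional sets for the matchings $M$ and $M'$ of the same instance, then
$|V(M)\triangle V(M')|\le 2(|Y|+|Y'|)$.
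\end{lemma}
\begin{proof}
The vertices of $V(M)\triangle V(M')$ are the ends of the path components of $M\triangle M'$.
Let $v_0,\dots,v_k$ be such a path, and suppose that none of its edges blocks $M$ or $M'$.
The vertex $v_0$ is unmatched in the matching that avoids $v_0v_1$. So $v_1$ must have a second
edge $v_1v_2$ on the path, and must prefer it to $v_0v_1$. Since $v_1v_2$ does not block, $v_2$
must in turn prefer a further edge $v_2v_3$, and so on. This fails at $v_k$. Hence each of
these disjoint paths contains a vertex of $Y\cup Y'$.
\end{proof}

\subsection{Approximately Stable Vectors}

Let $x\in\mathbb R_{\ge0}^E$. We write $x(E)$ for the sum of all entries, and
$x(v)=\sum_{e\in E(v)}x_e$ for the \emph{load} of $v$. Let $x(\succ_v e)$ be the total value of
the edges that $v$ strictly prefers to $e$. For an edge $e=mw$, define
\[
s_x(e)=x(\succ_m e)+x(\succ_w e)+x_e-1,
\qquad\text{and let}\qquad
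q(x)=\sum_{v\in V}\bigl(x(v)^2-x(v)\bigr).
\]
The map $x\mapsto s_x$ is affine, and $q$ is convex. We identify a matching $M$ with its
incidence vector. Then $q(M)=0$. Moreover, $s_M(e)=-1$ if $e$ blocks $M$, and $s_M(e)\ge0$
otherwise.

We call $x$ \emph{$\delta$-stable} if
\[
s_x(e)\ge-\delta\quad\text{for every }e\in E,\qquad\text{and}\qquad q(x)\le\delta\nu .
\]
Loads larger than $1$ are allowed. The single inequality for $q$ replaces the capacity
constraints.

\begin{lemma}\label{lem:identity}
For all $x,y\in\mathbb R_{\ge0}^E$,
\[
\sum_{v\in V}\bigl(x(v)-y(v)\bigr)^2=q(x)+q(y)-2\ip{y}{s_x}-2\ip{x}{s_y}.
\]
In particular, $\ip{x}{s_x}=q(x)/2$.
\end{lemma}
\begin{proof}
Since $\succ_v$ is a linear order, we have
\[
\sum_{e\in E(v)}y_e\Bigl(x(\succ_v e)+\frac{x_e}2\Bigr)
+\sum_{e\in E(v)}x_e\Bigl(y(\succ_v e)+\frac{y_e}2\Bigr)=x(v)y(v).
\]
Summing over all vertices gives
$\ip{y}{s_x}+\ip{x}{s_y}=\sum_v\bigl(x(v)y(v)-x(v)/2-y(v)/2\bigr)$, which is equivalent to the
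first statement. The second is the case $y=x$.
\end{proof}

\section{The Meta-Algorithm}\label{sec:meta}

All our upper bounds use the following procedure. Its input is an instance $G$ with maximum
degree at most $\Delta$, where $\Delta\ge2$, and a number $\eps$. Set
\[
L=\Bigl\lceil\log_2\frac{12\Delta}{\eps}\Bigr\rceil,\qquad
\delta=\frac{\eps}{96L},\qquad c=\frac{1-\delta}{2}.
\]
Start with $G_0=G$, and do the following for $i=0,\dots,L-1$.
\begin{enumerate}
\item Compute a $\delta$-stable vector $x$ of $G_i$.
\item Use a fresh shared random bit to choose either the men or the women.
\item Each vertex $v$ of the chosen side deletes all its edges $e$ with $x(\succ_v e)\ge c$.
Let $G_{i+1}$ be the remaining graph.
\end{enumerate}
Finally, output the matching $M$ formed by the isolated edges of $G_L$, that is, the edges both
of whose endpoints have degree one.

We say that $v$ \emph{cuts} if it deletes at least one edge in Step~3. Such a vertex prefers
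every edge that it keeps to every edge that it deletes. The edges that it keeps have total
value at least $c$.

\subsection{Computing Approximately Stable Vectors}\label{sec:solver}

We begin with Step~1. We repeatedly divide the value of each edge $e$ by $1+\eta s(e)$, where
$\eta$ is a constant and $s$ is evaluated at the \emph{new} vector. Then we average over time.

\begin{lemma}\label{lem:solver}
Let $0<\delta\le1/4$. In an instance with maximum degree at most $\Delta$, a $\delta$-stable
vector can be computed deterministically in $O(\delta^{-1}\log\Delta\log(1/\delta))$ rounds,
with messages of $O(\log(1/\delta))$ bits.
\end{lemma}
\begin{proof}
Let $\eta=1/16$. Whenever we compute a vector indexed by the edges, each entry will be known
exactly to both endpoints of its edge.

\begin{claim}\label{cl:step}
Let $x>0$ have all loads at most $3$. In $O(\log(1/\delta))$ rounds we can compute
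$\sigma\in[-1,\infty)^E$ and $x'>0$ such that
\[
x_e=x'_e(1+\eta\sigma_e)\quad\text{and}\quad|\sigma_e-s_{x'}(e)|\le\delta/12
\qquad\text{for all }e\in E.
\]
All loads of $x'$ are again at most $3$.
\end{claim}
\begin{claimproof}
For $\sigma\in[-1,\infty)^E$, let $z(\sigma)_e=x_e/(1+\eta\sigma_e)$ and
$F(\sigma)=s_{z(\sigma)}$. Then
\[
|z(\sigma)_e-z(\sigma')_e|\le\frac{\eta x_e}{(1-\eta)^2}\,\|\sigma-\sigma'\|_\infty .
\]
The edges that appear in one coordinate of $F$ have total $x$-value at most $6$. Therefore $F$
is Lipschitz in the maximum norm with constant $6\eta/(1-\eta)^2<1/2$.

Start with $\sigma^0=0$. Given $\sigma^k$, each endpoint $v$ of each edge $e$ rounds
$z(\sigma^k)(\succ_v e)$ up to a multiple of $\delta/200$ and sends it across $e$. This number
is less than $4$, so it has $O(\log(1/\delta))$ bits. Both endpoints let $\sigma^{k+1}_e$ be
the sum of the two rounded numbers and $z(\sigma^k)_e-1$. With $\tau=\delta/100$, we get
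\[
-1\le F(\sigma^k)_e\le\sigma^{k+1}_e\le F(\sigma^k)_e+\tau .
\]
The numbers $a_k=\|\sigma^{k+1}-\sigma^k\|_\infty$ satisfy $a_0\le6$ and
$a_k\le a_{k-1}/2+\tau$. Hence
\[
\|\sigma^k-F(\sigma^k)\|_\infty\le a_k+\tau\le6\cdot2^{-k}+3\tau .
\]
For $k=\lceil\log_2(120/\delta)\rceil$ this is at most $\delta/12$. We take $\sigma=\sigma^k$
and $x'=z(\sigma^k)$.

To bound the loads, note that $\sigma_e\ge x'(\succ_v e)+x'_e-1-\delta/12$ for $e\in E(v)$.
Thus
\[
x(v)=x'(v)+\eta\sum_{e\in E(v)}x'_e\sigma_e
\ge x'(v)+\eta\,x'(v)\Bigl(\frac{x'(v)}2-1-\frac\delta{12}\Bigr).
\]
If $x'(v)>3$, then the right-hand side exceeds $3$, which is impossible.
\end{claimproof}

Let $x^0_e=1/\Delta$ for every edge, and let $T=\lceil64\ln(3\Delta)/\delta\rceil$. For
$t=1,\dots,T$, apply Claim~\ref{cl:step} to $x^{t-1}$, and call the results $\sigma^{(t)}$ and
$x^t$. This takes the stated number of rounds. We show that
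$\bar x=\frac1T\sum_{t=1}^Tx^t$ is $\delta$-stable.

For every edge $e$ we have $x^T_e\le3$, so
\[
\eta\sum_{t=1}^T\sigma^{(t)}_e\ge\sum_{t=1}^T\ln\bigl(1+\eta\sigma^{(t)}_e\bigr)
=\ln\frac{x^0_e}{x^T_e}\ge-\ln(3\Delta).
\]
As $s$ is affine, it follows that
$s_{\bar x}(e)\ge-16\ln(3\Delta)/T-\delta/12\ge-\delta$.

A vertex cover of size $\nu$ shows that $x^0(E)\le\nu$ and $x^t(E)\le3\nu$. By
Lemma~\ref{lem:identity},
\[
x^{t-1}(E)-x^t(E)=\eta\ip{x^t}{\sigma^{(t)}}
\ge\eta\Bigl(\frac{q(x^t)}2-\frac{\delta\nu}4\Bigr).
\]
We sum over $t$ and use the convexity of $q$ to obtain
$q(\bar x)\le32\nu/T+\delta\nu/2\le\delta\nu$.
\end{proof}

\subsection{Lists of Bounded Length}\label{sec:bounded}

Next we analyse the cuts. A deleted edge can block the output only if the vertex that deleted
it ends up unmatched. The following lemma shows that few vertices run this risk.

\begin{lemma}\label{lem:cut}
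Let $x$ be a $\delta$-stable vector of an instance $H$, where $\delta\le1/4$, and let $H'$
arise from $H$ by Step~3. Let $N$ be stable in $H$, and let $N'$ be stable in $H'$. Then at
most $48\delta\nu(H)$ vertices outside $V(N')$ either cut in this step or belong to $V(N)$.
\end{lemma}
\begin{proof}
Write $\nu=\nu(H)$. By symmetry, suppose that the men were chosen. Let $X$ be the set of men
who cut and are unmatched in $N'$. We apply Lemma~\ref{lem:identity} twice in $H$.

First, $s_N\ge0$ and $\ip{N}{s_x}\ge-\delta\nu$. Hence
\begin{equation}\label{eq:old}
\sum_v\bigl(x(v)-N(v)\bigr)^2\le3\delta\nu .
\end{equation}

Second, an edge of $H$ can block $N'$ only if it was deleted by a man of $X$. The edges deleted
by such a man $m$ have total value at most $x(m)-c$. So
$-\ip{x}{s_{N'}}\le\sum_{m\in X}(x(m)-c)$. Since $2c=1-\delta$, we get
\[
\sum_v\bigl(x(v)-N'(v)\bigr)^2\le3\delta\nu+\sum_{m\in X}\bigl(2x(m)-1+\delta\bigr).
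\]
The term of $m\in X$ on the left is $x(m)^2$. Let $\chi$ be the indicator function of
$V(N')\cup X$. Completing the squares gives
\begin{equation}\label{eq:new}
\sum_v\bigl(x(v)-\chi(v)\bigr)^2\le3\delta\nu+\delta|X| .
\end{equation}

Let $S=V(N)\triangle(V(N')\cup X)$. By \eqref{eq:old}, \eqref{eq:new} and the inequality
$(a+b)^2\le2a^2+2b^2$,
\[
|S|=\sum_v\bigl(N(v)-\chi(v)\bigr)^2\le12\delta\nu+2\delta|X| .
\]
The set $V(N)$ has equally many men and women, whereas $V(N')\cup X$ has $|X|$ more men than
women. Therefore $|X|\le|S|$. As $\delta\le1/4$, we conclude that $|X|\le|S|\le24\delta\nu$.
Every vertex counted in the statement lies in $X\cup S$.
\end{proof}

\begin{theorem}\label{thm:core}
The meta-algorithm takes $O(\eps^{-1}\log^4(\Delta/\eps))$ rounds and uses
$O(\log(\Delta/\eps))$ shared random bits. Its output has an exceptional set $Y$ with
$\Ex|Y|\le\eps\nu(G)$.
\end{theorem}
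\begin{proof}
We use $L$ shared bits and apply Lemma~\ref{lem:solver} $L$ times with $\delta=\eps/(96L)$.
This gives the first sentence. Write $\nu=\nu(G)$, and fix a stable matching $N_i$ of each
$G_i$. These matchings are used only in the analysis. Let $R_i$ be the set of vertices that cut
during the first $i$ iterations.

\begin{claim}\label{cl:lost}
For every outcome of the random bits, $|R_L\setminus V(N_L)|\le\eps\nu/2$.
\end{claim}
\begin{claimproof}
Take a vertex that lies in $R_{i+1}\setminus V(N_{i+1})$ but not in $R_i\setminus V(N_i)$. It
either cuts when $G_{i+1}$ is formed, or belongs to $V(N_i)$. By Lemma~\ref{lem:cut}, there are
at most $48\delta\nu$ such vertices. Since $R_0=\emptyset$, the total is at most
$48L\delta\nu=\eps\nu/2$.
\end{claimproof}

Let $Z$ be the set of vertices in those components of $G_L$ that have at least three vertices.

\begin{claim}\label{cl:halve}
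$\Ex|Z|\le\eps\nu/2$.
\end{claim}
\begin{claimproof}
For a graph $H$, let $\Phi(H)=\sum_v\max\{d_H(v)-1,0\}$. Fix $G_i$ and its vector $x$. Let $H'$
and $H''$ be the two possible values of $G_{i+1}$.

Suppose that $e=mw$ belongs to both. Then $x(\succ_m e)<c$ and $x(\succ_w e)<c$. Since
$s_x(e)\ge-\delta$, we have
\[
x(\succ_m e)<c=1-\delta-c<x(\succ_m e)+x_e .
\]
At most one edge at $m$ can satisfy this, and the same holds at $w$. So the common edges of
$H'$ and $H''$ form a matching, and $d_{H'}(v)+d_{H''}(v)\le d_{G_i}(v)+1$ for every $v$. It
follows that
\[
\max\{d_{H'}(v)-1,0\}+\max\{d_{H''}(v)-1,0\}\le\max\{d_{G_i}(v)-1,0\}.
\]
(If one of the two degrees on the left is zero, this holds because the other is at most
$d_{G_i}(v)$.) Hence $\Ex[\Phi(G_{i+1})\mid G_i]\le\Phi(G_i)/2$.

Initially $\Phi(G)\le2|E|\le2\Delta\nu$. A component with $k\ge3$ vertices contributes at least
$k-2\ge k/3$ to $\Phi$. Thus $\Ex|Z|\le6\Delta\nu\,2^{-L}\le\eps\nu/2$.
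\end{claimproof}

It remains to check that $Y=Z\cup(R_L\setminus V(N_L))$ is exceptional for $M$ in $G$. Let $e$
block $M$. If $e$ is an edge of $G_L$, then it is not isolated, so its endpoints are in $Z$.
Otherwise $e$ was deleted by an endpoint $v\in R_L$. This vertex prefers all its edges in $G_L$
to $e$, so it is unmatched in $M$. Therefore $v$ either lies in $Z$, or has no edges in $G_L$
and so lies outside $V(N_L)$.
\end{proof}

\begin{corollary}\label{cor:size}
\sizeasm\ can be solved in $O\bigl(\frac\Delta\eps\log^4\frac\Delta\eps\bigr)$ rounds with
$O(\log(\Delta/\eps))$ shared random bits.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:core} with $\eps/(100\Delta)$ in place of $\eps$. By Markov's
inequality, $|Y|\le\eps\nu/(10\Delta)$ with probability at least $9/10$. In that case
$\bp(M)\le\Delta|Y|\le\eps\nu/10$. An edge with two unmatched endpoints blocks, so $V(M)\cup Y$
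is a vertex cover. This gives $|M|\ge(\nu-|Y|)/2\ge\nu/4$, and hence $\bp(M)\le\eps|M|$.
\end{proof}

\subsection{Lists of Arbitrary Length}\label{sec:general}

We turn to \edgeasm. Here an exceptional vertex costs as much as its degree, so we first prove
a weighted version of Theorem~\ref{thm:core}. As in \cite{OR}, we treat the vertices by
doubling thresholds. Lemma~\ref{lem:rural} lets us solve the instance afresh at each threshold
without much harm to the lighter vertices.

\begin{lemma}\label{lem:weighted}
Let $H$ be an instance with maximum degree at most $D$, where $D\ge2$. Suppose that each vertex
$v$ has an integer level $\ell(v)$ and the weight $\omega(v)=2^{\ell(v)}$. Suppose also that
the levels in each component lie in an interval of $B$ consecutive integers, which is known to
the vertices of that component. Then in $O(B\eps^{-1}\log^4(D/\eps))$ rounds, with
$O(B\log(D/\eps))$ shared random bits, we can find a matching that has an exceptional set $X$
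with $\Ex[\omega(X)]\le8\eps\,\omega(V(H))$.
\end{lemma}
\begin{proof}
The components work in parallel, so consider one of them. Let its interval be
$j_0,\dots,j_0+B-1$, and let $V_j$ be the set of its vertices of level at least $j$. We start
with $M_{j_0-1}=\emptyset$ and run one phase for each $j$ in the interval, in increasing order.
In phase $j$ the vertices of $V_j$ are \emph{active} and the others are \emph{passive}. The
phase has four steps.
\begin{enumerate}
\item Let $H_j$ consist of the edges that have an active endpoint and no retired endpoint (see
Step~4), except those with a passive endpoint that strictly prefers its edge in $M_{j-1}$.
\item Run the meta-algorithm on $H_j$ with fresh shared bits. Let $N_j$ be the output, and let
$Y_j$ be its exceptional set in $H_j$.
\item Let $M_j$ consist of $N_j$ and those edges of $M_{j-1}$ whose endpoints are both passive
and both outside $V(N_j)$.
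\item Let $Z_j$ be the set of passive vertices in $V(M_{j-1})\setminus V(M_j)$. These vertices
\emph{retire}.
\end{enumerate}
We output the last matching. The bounds on rounds and bits follow from
Theorem~\ref{thm:core}. Since $V_j$ is a vertex cover of $H_j$, the theorem also gives
$\Ex|Y_j|\le\eps|V_j|$.

Retired vertices stay passive and unmatched. By Step~1, a passive vertex that does not retire
is at least as well off after a phase as before it.

\begin{claim}\label{cl:phase}
If an edge blocks $M_j$, meets $V_j$, and has no endpoint that retired in phase $j$ or earlier,
then it meets $Y_j$.
\end{claim}
\begin{claimproof}
If the edge has a passive endpoint, then that vertex prefers it to its situation in $M_j$, and
hence to its situation in $M_{j-1}$. So the edge belongs to $H_j$. As $N_j\subseteq M_j$, it
also blocks $N_j$.
\end{claimproof}

\begin{claim}\label{cl:retire}
We have $Z_{j_0}=\emptyset$, and $|Z_j|\le2(|Y_{j-1}|+|Y_j|)$ for $j>j_0$.
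\end{claim}
\begin{claimproof}
There are no passive vertices in the first phase. Let $j>j_0$, and put
$N'=M_{j-1}\cap E(H_j)$. This is the set of all edges of $M_{j-1}$ that meet $V_j$.

An edge of $H_j$ that blocks $N'$ also blocks $M_{j-1}$. Indeed, an active endpoint has the
same partner in both matchings, and a passive endpoint prefers the edge by Step~1. So
Claim~\ref{cl:phase} shows that $Y_{j-1}$ is exceptional for $N'$ in $H_j$. By
Lemma~\ref{lem:rural}, we get $|V(N')\triangle V(N_j)|\le2(|Y_{j-1}|+|Y_j|)$.

Let $v\in Z_j$, and let $u$ be its partner in $M_{j-1}$. If $u$ is active, then
$v\in V(N')\setminus V(N_j)$. If $u$ is passive, then $u\in V(N_j)\setminus V(N')$. This maps
$Z_j$ injectively into $V(N')\triangle V(N_j)$.
\end{claimproof}

Let $X$ be the union, over all $j$, of $Z_j$ and $\{y\in Y_j:\ell(y)\le j\}$. Take an edge that
blocks the output and has no retired endpoint, and let $j$ be the larger level of its
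endpoints. Both endpoints are passive after phase $j$, so the edge also blocks $M_j$. By
Claim~\ref{cl:phase}, it meets $X$. Thus $X$ is exceptional.

The vertices of $Z_j$ have weight at most $2^{j-1}$. By Claim~\ref{cl:retire},
\[
\omega(X)\le\sum_j\bigl(2^{j-1}|Z_j|+2^j|Y_j|\bigr)\le4\sum_j2^j|Y_j| .
\]
Taking expectations and using $\sum_j2^j|V_j|\le2\omega(V_{j_0})$ finishes the proof.
\end{proof}

\paragraph{The preprocessing step.}
We now reduce an arbitrary instance $G$ to a subgraph $H$ whose degrees are polynomial in
$1/\eps$. Ignore the isolated vertices, and let $\ell(v)=\lfloor\log_2d(v)\rfloor$, where $d$
always denotes the degree in $G$. Set
\[
r=\lceil2\log_2(1/\eps)\rceil,\qquad k=\lceil1/\eps\rceil,\qquad
K=\lceil\eps^{-1}\ln(k+2)\rceil,
\]
and let $B$ be the least power of two that is at least $r/\eps$.

An edge is \emph{flat} if the levels of its endpoints differ by at most $r$. The smaller of the
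two levels is then its \emph{class}. Any other edge is \emph{steep}, and it \emph{belongs} to
its endpoint of higher level. Chang and Chatterjee \cite{CC} observed that a partner of much
smaller degree can be sacrificed at little cost. We use this in Step (P1) to replace the steep
edges of a vertex by a single private option. Step (P2) is the shifting technique of \cite{HM}.

\begin{enumerate}[label=(P\arabic*)]
\item If at least $\lceil\eps d(u)\rceil$ steep edges belong to $u$, let $O_u$ be the
$\lceil\eps d(u)\rceil$ best of them for $u$. The vertex $u$ chooses a uniformly random edge of
$O_u$ and \emph{picks} its other endpoint. Let $P$ consist of all picked vertices, together
with all vertices whose pick was also picked by someone else.
\item Choose $\theta\in\{0,\dots,B-1\}$ uniformly, using shared bits. Discard every flat edge
$uv$ with $\lfloor(\ell(u)+\theta)/B\rfloor\ne\lfloor(\ell(v)+\theta)/B\rfloor$.
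\item Sample each remaining flat edge of class $j$ independently with probability
$p_j=\min\{1,K2^{-j}\}$. Let $P'$ be the set of vertices with more than $2^{r+1}K/\eps$ sampled
edges.
\item Let $H$ consist of the vertices outside $P\cup P'$ and the sampled edges between them. If
such a vertex $u$ picked $v$, add $v$ and the edge $uv$ as well. We call $v$ the \emph{leaf} of
$u$, and in $H$ we give it the level of $u$.
\end{enumerate}

These steps take $O(1)$ rounds. Leaves are distinct vertices of $P$, so each has degree one in
$H$. The maximum degree of $H$ is at most $D=\lfloor2^{r+1}K/\eps\rfloor+1=\eps^{-O(1)}$. By
(P2), the levels in each component of $H$ lie in a known interval of $B$ integers. We apply
Lemma~\ref{lem:weighted} to $H$ and output the resulting matching $M$.

\begin{theorem}\label{thm:edge}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \edgeasm\ can be solved in $O(\eps^{-2}\log^5(1/\eps))$ rounds with
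$O(\eps^{-1}\log^2(1/\eps))$ shared random bits.
\item If all positive degrees lie in a known interval $[d_0,\rho d_0]$, then it can be solved
in $O(\eps^{-1}\log^4(1/\eps)\log(2\rho))$ rounds with $O(\log(1/\eps)\log(2\rho))$ shared
random bits.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) we have $B=O(\eps^{-1}\log(1/\eps))$. For (b) we omit (P2) and use
$B=\lceil\log_2\rho\rceil+1$. In both cases the bounds on rounds and bits follow from
Lemma~\ref{lem:weighted}. We prove that $\Ex[\bp(M)]\le85\eps|E|$ in $G$. Running the algorithm
with $\eps/85$ then gives the theorem.

Let $X$ be the exceptional set given by Lemma~\ref{lem:weighted}. Replace each leaf in $X$ by
the vertex that picked it. The set remains exceptional in $H$, and its weight does not
increase. Call the vertices of $P\cup P'\cup X$ \emph{bad}.

\begin{claim}\label{cl:bad}
The expected number of edges with a bad endpoint is at most $70\eps|E|$.
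\end{claim}
\begin{claimproof}
If a steep edge $uv$ belongs to $u$, then $d(u)>2^rd(v)\ge d(v)/\eps^2$. So $u$ picks $v$ with
probability at most $1/(\eps d(u))\le\eps/d(v)$. Each vertex is therefore picked with
probability at most $\eps$. The picks are independent, so a vertex also shares its own pick
with probability at most $\eps$. Hence $\Pr[v\in P]\le2\eps$.

Each flat edge at $v$ has class at least $\ell(v)-r$. So the expected number of sampled edges
at $v$ is at most $d(v)K2^{r-\ell(v)}\le2^{r+1}K$, and $\Pr[v\in P']\le\eps$. The degrees in
$P\cup P'$ thus have expected sum at most $6\eps|E|$.

Finally, counting the leaves, $\omega(V(H))\le2\sum_vd(v)=4|E|$. The degrees in $X$ sum to at
most $2\omega(X)$, whose expectation is at most $64\eps|E|$.
\end{claimproof}

\begin{claim}\label{cl:steep}
At most $4\eps|E|$ steep edges block $M$ and have no bad endpoint.
\end{claim}
\begin{claimproof}
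Let $u$ be a vertex that is not bad. If $u$ made no pick, then fewer than $\eps d(u)$ steep
edges belong to it. Otherwise $u$ has a leaf, and the edge to this leaf does not block $M$. So
$u$ is matched along that edge or a better one. Every blocking steep edge that belongs to $u$
is then in $O_u$. Here $d(u)>1/\eps$, so $|O_u|\le2\eps d(u)$. We sum over $u$.
\end{claimproof}

\begin{claim}\label{cl:flat}
In expectation, at most $11\eps|E|$ flat edges block $M$ and have no bad endpoint.
\end{claim}
\begin{claimproof}
A flat edge is discarded in (P2) with probability at most $r/B\le\eps$. Such edges contribute
at most $\eps|E|$. From now on, fix the outcome of (P1) and (P2).

Split the list of each vertex $v$ in $G$ into $k$ consecutive, possibly empty groups of size at
most $\lceil d(v)/k\rceil$, numbered from the best to the worst. Give $v$ the label $0$ if it
is bad. Otherwise give it the number of the group that contains its edge in $M$, or $k+1$ if it
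is unmatched. At most $\lceil d(v)/k\rceil-1\le\eps d(v)$ blocking edges at $v$ lie in the same
group as its edge in $M$. These contribute at most $2\eps|E|$ in total.

For any labelling $\lambda$ with values in $\{0,\dots,k+1\}$, let $F_j(\lambda)$ be the set of
undiscarded flat edges of class $j$ whose group number at each endpoint is smaller than the
label of that endpoint. Let $\lambda^*$ be the labelling defined above. Every blocking edge
that we still have to count lies in some $F_j(\lambda^*)$. Moreover, $F_j(\lambda^*)$ contains
no sampled edge, because such an edge would be a blocking edge of $H$ that avoids $X$.

We finish with a union bound, as in Occam's razor \cite{BEHW}. If $p_j=1$, then
$F_j(\lambda^*)$ is empty, so let $p_j=K2^{-j}$. Let $n_j\ge1$ be the number of vertices of $G$
with level at least $j$. The set $F_j(\lambda)$ depends only on the labels of these vertices.
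Hence, for every $t\ge0$,
\[
\Pr\bigl[|F_j(\lambda^*)|\ge t\bigr]\le(k+2)^{n_j}e^{-p_jt}.
\]
Integrating the minimum of this bound and $1$ gives
\[
\Ex|F_j(\lambda^*)|\le\frac{n_j\ln(k+2)+1}{p_j}\le2\eps\,2^jn_j .
\]
Since $\sum_j2^jn_j\le2\sum_vd(v)=4|E|$, these sets contribute at most $8\eps|E|$.
\end{claimproof}

Adding Claims~\ref{cl:bad}, \ref{cl:steep} and \ref{cl:flat} gives
$\Ex[\bp(M)]\le85\eps|E|$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Finally, we show that Corollary~\ref{cor:size}, and Theorem~\ref{thm:edge}(b) for constant
$\rho$, are optimal up to the logarithmic factors. The construction replaces each vertex of the
path instance of \cite{FKPS} by many copies. Part (b) below extends the lower bound of
\cite{CC} to almost regular graphs of every degree.

\begin{theorem}\label{thm:lower}
Let $\Delta\ge2$ and $b=\lfloor\Delta/2\rfloor$. The following hold in the LOCAL model with
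unlimited shared randomness.
\begin{enumerate}[label=(\alph*)]
\item \sizeasm\ requires at least $b/(16\eps)-2$ rounds.
\item \edgeasm\ requires at least $1/(64\eps)-2$ rounds, even if every positive degree is $b$
or $2b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an algorithm with $T$ rounds, and let $k=T+2$. The instance $I$ has sets of men
$A_1,\dots,A_k$ and sets of women $W_1,\dots,W_k$, each of size $b$. We join $A_j$ completely
to $W_j$, and also to $W_{j+1}$ if $j<k$. The men of $A_j$ prefer $W_j$ to $W_{j+1}$. The women
of $W_{j+1}$ prefer $A_j$ to $A_{j+1}$. Within each set, the orders are arbitrary. The instance
$I'$ is obtained from $I$ by deleting the edges between $A_1$ and $W_1$.

Given a matching of either instance, let $g_j$ be the number of men of $A_j$ who are not
matched into $W_j$. Let $f_j$ be the number of women of $W_j$ who are matched into $A_{j-1}$.
With $g_0=f_1=0$, we have $f_j\le g_{j-1}$ and $f_j\le g_j$.

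\begin{claim}
A matching of $I$ with $g_k\ge b/2$ has at least $b^2/16$ blocking edges. So does a matching of
$I'$ with $g_k<b/2$.
\end{claim}
\begin{claimproof}
In $I$, the set $W_j$ has $g_j-f_j$ unmatched women, and each of them blocks with $g_j$ men of
$A_j$. Let $h_j=\max\{g_j,b/4\}$, so that $h_k-h_0\ge b/4$. Whenever $h_j>h_{j-1}$, we have
$g_j>b/4$ and $g_j-f_j\ge h_j-h_{j-1}$. Summing over these indices gives at least $(b/4)^2$
blocking edges.

In $I'$ we have $g_1=b$. For $j<k$, the set $A_j$ has $g_j-f_{j+1}$ unmatched men, and each of
them blocks with at least $b-f_{j+1}$ women of $W_{j+1}$. Now let $h_j=\min\{g_j,3b/4\}$, so
that $h_1-h_k>b/4$. Whenever $h_{j+1}<h_j$, we have $f_{j+1}\le g_{j+1}=h_{j+1}<3b/4$. Then
$b-f_{j+1}>b/4$ and $g_j-f_{j+1}\ge h_j-h_{j+1}$. We sum as before.
\end{claimproof}

The two instances differ only at $A_1\cup W_1$, whose distance from $A_k$ is $2k-2>T$. So $g_k$
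has the same distribution in both. In one of them, the output therefore has at least $b^2/16$
blocking edges with probability at least $1/2$. In both instances $|M|\le kb$ and
$|E|\le2kb^2$. Solving \sizeasm\ thus requires $\eps kb\ge b^2/16$, and solving \edgeasm\
requires $2\eps kb^2\ge b^2/32$. Since $T=k-2$, both bounds follow.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that repeatedly halving the preference lists reaches almost stable matchings much
faster than the known proposal algorithms. With shared randomness, $\eps|M|$ blocking pairs
take $\tilde\Theta(\Delta/\eps)$ rounds, and $\eps|E|$ blocking pairs take
$\tilde\Theta(1/\eps)$ rounds in almost regular graphs.

Two questions remain. For arbitrary degrees, the complexity of \edgeasm\ lies between
$\Omega(1/\eps)$ and $\tilde O(1/\eps^2)$, and the extra factor in our bound comes only from
running the phases of Lemma~\ref{lem:weighted} one after another. We also do not know whether
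the bound of Theorem~\ref{thm:core} can be achieved without shared randomness.

\end{document}
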